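\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{main}{Main Theorem}
\newtheorem*{claim}{Claim}

\def\oc{\mathcal{O}}
\def\ic{\mathcal{I}}
\def\pb{\mathbb{P}}
\def\cb{\mathbb{C}}
\def\bb{\mathfrak{b}}
\def\cc{\mathfrak{c}}
\def\SB{\mathbb{B}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Tr}{Tr}

\title{\textbf{Effectivity in the Theorem of Nakamaye}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a nef line bundle and $A$ a very ample line bundle on a projective variety of dimension $n$, in any characteristic, and let $v=(L+A)^n$. We prove that for $m\geq(3v^2)^{2\cdot3^{n-1}}$ the stable base locus of $mL-A$ is the null locus of $L$. At smooth points the same holds for the base locus itself. This answers a question raised by Deng in connection with the Kobayashi and Debarre conjectures. The proof does not use Nakamaye's theorem, and it never extends a section from a subvariety.
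\end{abstract}

\section{Introduction}\label{intro}

Brotbek's proof of the hyperbolicity of general hypersurfaces \cite{Bro17} and the proof of the Debarre conjecture by Brotbek and Darondeau \cite{BD18} both rely on a theorem of Nakamaye \cite{Nak00}. The \emph{null locus} $\Null(L)$ of a nef line bundle $L$ is the union of the positive dimensional subvarieties $Y$ with $L^{\dim Y}\cdot Y=0$. Nakamaye showed that on a complex projective manifold, with $A$ ample, this is the base locus $\Bs(mL-A)$ for all $m$ beyond some $m_0$. The theorem was extended to positive characteristic by Cascini, McKernan and Musta\c{t}\u{a} \cite{CMM14}, and to all projective schemes by Birkar \cite{Bir17}. These results give no value for $m_0$, and Deng \cite[Problem 1.1]{Den16} asked for one.

\begin{problem}\label{problem}
Bound $m_0$ explicitly in terms of numerical invariants.
\end{problem}

Deng considered certain universal Grassmannians. He found a multiple for which the base locus lies in a prescribed set, possibly larger than the null locus, and this was enough to make both applications effective. Here we solve Problem \ref{problem} in general, with the exact null locus. Varieties are integral and defined over an algebraically closed field $k$. We write line bundles additively and denote the stable base locus by $\SB$.

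\begin{main}
Let $X$ be a projective variety of dimension $n\geq1$, let $L$ be nef and let $A$ be very ample. Set
$$
v:=(L+A)^n,\qquad m_0(n,v):=(3v^2)^{2\cdot3^{n-1}}.
$$
Then for every integer $m\geq m_0(n,v)$,
$$
\SB(mL-A)=\Null(L)\qquad\text{and}\qquad \Bs(mL-A)\cap X_{\rm reg}=\Null(L)\cap X_{\rm reg}.
$$
In particular, $\Bs(mL-A)=\Null(L)$ when $X$ is smooth.
\end{main}

For fixed $n$ the bound is a polynomial in one intersection number. It does not involve the canonical class, the singularities or the characteristic. Section \ref{applications} treats a merely ample $A$ on a complex manifold, where the canonical class must appear. It also returns to the universal Grassmannians and to cotangent bundles.

The closest earlier effective result is the Matsusaka theorem of Siu \cite{Siu93} and Demailly \cite{Dem96}. It concerns an ample $L$ on a complex manifold, and its exponent also has order $3^n$. From their work we take the idea of cutting a chain of subvarieties by sections of bundles $mL-cA$. The chain shows that $mL-A$ has nonnegative degree on curves not contained in $\Null(L)$. For ample $L$ this says that $mL-A$ is nef. When the null locus is nonempty, it does not by itself control the base locus, since the sections need not extend to $X$.

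The new step is to glue the \emph{zero schemes} of these sections into one ideal on $X$, which gives the following statement.

\begin{thm}\label{nef model}
In the situation of the Main Theorem, set $m_*:=(3v^2)^{2\cdot3^{n-1}-1}$. For every closed point $x\notin\Null(L)$ there is an ideal $\bb\subset\oc_X$, trivial at $x$, with the following property. If $\nu:\widetilde X\to X$ is its blow-up and $\bb\oc_{\widetilde X}=\oc(-E)$, then $\nu^*(m_*L-A)-E$ is nef.
\end{thm}

The gluing is an algebraic counterpart of the maximum constructions for currents used by Demailly and P\u{a}un \cite{DP04} and by Collins and Tosatti \cite{CT15}.

We should say what is not achieved. The degree bound of \cite{Den16} for the Kobayashi conjecture has since been made polynomial by B\'erczi and Kirwan \cite{BK24}. Guo, Hou and Xie have announced the optimal degree for almost every hypersurface in large dimension \cite{GHX26a}, as well as the Green--Griffiths--Lang conjecture for surfaces \cite{GHX26b}. We do not improve these degree bounds, and we prove no new case of that conjecture, which remains open in dimension at least three. Our result is the solution of Problem \ref{problem}.

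\section{Effective Sections on Subvarieties}\label{sections}

We use two standard facts, valid in every characteristic.
\begin{itemize}
\item[(a)] \emph{Siu's inequality} \cite[Theorem 2.2.15]{Laz04}. If $P,Q$ are nef on a projective variety of dimension $y\geq1$ and $P^y>yP^{y-1}\cdot Q$, then $P-Q$ is big. The proof given there does not depend on the characteristic.
\item[(b)] If $Z\subset\pb^N$ is a pure dimensional closed set of degree at most $e$ and $x\notin Z$, some form of degree $e$ vanishes on $Z$ but not at $x$. Indeed, take a general cone over each component and multiply by a power of a linear form.
\end{itemize}

The first lemma passes from a multiple of a line bundle to the bundle itself, at a cost which does not depend on the multiple. In characteristic zero such statements are usually derived from Nadel vanishing, as in \cite{Siu93,Dem96}. We use instead the trace argument familiar from the construction of test elements in tight closure theory \cite{HH90}.

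\begin{lem}\label{root}
Let $Y\subset\pb^N$ be a projective variety of dimension $y\geq1$ and degree $d$, and put $A=\oc_Y(1)$. Let $G$ be a line bundle on $Y$ and $x$ a smooth closed point. If $x\notin\SB(G)$, then $x\notin\Bs(G+dA)$.
\end{lem}

\begin{proof}
Assume first that $k$ has characteristic $p>0$. Choose $l\geq1$ with $x\notin\Bs(lG)$. Write a large power $q=p^e$ as $al+b$ with $0\leq b<l$. Then $bG+qA$ is globally generated, so $q(G+A)$ has a section $s$ with $s(x)\neq0$.

We may assume $N\geq y+1$. Project to $\pb^{y+1}$ from a linear space disjoint from the join of $x$ and $Y$. This join contains $Y$ and its tangent space at $x$. The projection is therefore finite, and the fiber through $x$ is the reduced point $x$. So it is birational onto a hypersurface $\{f=0\}$ of degree $d$, and it is an isomorphism near $x$.

Project once more, from a point lying neither on this hypersurface nor on its tangent hyperplane at $x$. We obtain a finite separable map $\pi:Y\to\pb^y$ of degree $d$, \'etale at $x$. We can take $f$ monic in the last coordinate $w$, and then $f':=\partial f/\partial w\in H^0(Y,(d-1)A)$ does not vanish at $x$.

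Let $K_0\subset K$ be the function fields of $\pb^y$ and $Y$, and let $t_1,\ldots,t_y$ be affine coordinates centered at $\pi(x)$. By separability, the monomials $t^\alpha$ with $0\leq\alpha_i<q$ form a basis both of $K_0$ over $K_0^q$ and of $K$ over $K^q$. Define
$$
\varphi:K\to K,\qquad \varphi\Big(\sum_\alpha a_\alpha^q\,t^\alpha\Big):=a_0.
$$
Then $\varphi(a^qu)=a\varphi(u)$. The trace $\Tr:K\to K_0$ satisfies $\Tr(a^q)=\Tr(a)^q$, so it commutes with $\varphi$. Moreover $\varphi$ sends a Laurent monomial $t^\beta$ to $t^{\beta/q}$ or to $0$. It thus preserves the coordinate ring of each standard chart of $\pb^y$, and by localization it preserves the sheaf $\oc_{\pb^y}$.

Let $V$ be a standard chart, and dehomogenize $w$ and $f$ on it. Any $u\in\oc(\pi^{-1}V)$ is integral over the normal ring $\oc(V)$. Hence for all $i\geq0$,
$$
\Tr\big(w^i\varphi(u)\big)=\varphi\big(\Tr(w^{iq}u)\big)\in\oc(V).
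$$
By Euler's formula, the dual of $\oc(V)[w]$ for the trace form is $f'(w)^{-1}\oc(V)[w]$. Therefore $f'(w)\varphi(u)\in\oc(V)[w]\subset\oc(\pi^{-1}V)$. This shows that $f'\varphi$ is an $\oc_Y$-linear map $F^e_*\oc_Y\to\oc_Y((d-1)A)$, where $F$ is the absolute Frobenius. Twisting by $G+A$ gives
$$
F^e_*\oc_Y\big(q(G+A)\big)\longrightarrow\oc_Y(G+dA).
$$
The $t_i$ are local parameters at $x$, so the $t^\alpha$ are also a basis of $\oc_{Y,x}$ over $\oc_{Y,x}^q$. Thus $\varphi(u)(x)^q=u(x)$ for $u\in\oc_{Y,x}$, and the image of $s$ does not vanish at $x$.

In characteristic zero, spread out $Y\subset\pb^N$, $G$, $x$ and a section of $lG$ not vanishing at $x$ over a finitely generated subring $S\subset k$. After localizing $S$, every geometric fiber satisfies the hypotheses with the same $d$. We may also assume that the direct image of $G+dA$ is free and commutes with base change. Evaluation at $x$ is a map of locally free $S$-modules. It is nonzero at a closed point of ${\rm Spec}\,S$ by the first case, so it is nonzero over $k$.
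\end{proof}

From now on $X,L,A$ are as in the Main Theorem, and $X$ is embedded by $A$. For a reduced closed subscheme $W$ of pure dimension $y$ we put
$$
\deg W:=(L+A)^y\cdot W.
$$
Since $L$ is nef, this is at least the projective degree $A^y\cdot W$.

\begin{lem}\label{section}
Let $W\subset X$ be reduced of pure dimension $y\geq1$, and let $\delta\geq\deg W$ be an integer. Assume $L^y\cdot Y>0$ for each component $Y$ of $W$. Then $3\delta^2L-2\delta A$ has a section on $W$ which vanishes identically on no component.
\end{lem}

\begin{proof}
Fix a component $Y$ and put $d=A^y\cdot Y$. We have $L^y\cdot Y\geq1$, and the binomial formula gives $yL^{y-1}\cdot A\cdot Y<\delta$. By (a), $3\delta^2L-3\delta A$ is big on $Y$. Lemma \ref{root}, applied at a general point, yields a nonzero section $s_Y$ of $3\delta^2L-(3\delta-d)A$ on $Y$.

By (b) there is a form $h_Y$ of degree $\delta-d$ which vanishes on the other components but not on $Y$. As $W$ is reduced, $h_Y$ annihilates the ideal of $Y$ in $W$. Thus $h_Ys_Y$ is a well defined section of $3\delta^2L-2\delta A$ on $W$, which is zero on the other components. The sum $\sum_Yh_Ys_Y$ has the required property.
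\end{proof}

We also need an effective Nullstellensatz for the zero scheme of such a section.

\begin{lem}\label{nullstellensatz}
Let $\sigma$ be a section as in Lemma \ref{section}. Let $\cc\subset\oc_X$ be the ideal of its zero scheme, so that $\ic_W\subset\cc$, and let $Z$ be its reduced zero set. Then $Z$ is empty or of pure dimension $y-1$, and $\deg Z\leq\delta':=3\delta^3$. Moreover,
$$
u^{\delta\delta'}\in\cc_z\qquad\text{for all }z\in X\text{ and }u\in\ic_{Z,z}.
$$
\end{lem}

\begin{proof}
The assertion on the dimension is Krull's theorem. For $H=A$ or $H=L+A$, nefness gives
$$
(3\delta^2L-2\delta A)\cdot H^{y-1}\cdot W\leq3\delta^2\deg W\leq\delta'.
$$
With $H=L+A$ this bounds $\deg Z$. With $H=A$ it shows that every coefficient of ${\rm div}(\sigma)$ on the normalization of $W$ is at most $\delta'$.

For the last assertion we may assume $z\in W$ and work modulo $\ic_W$. Take a finite linear projection $\pi:W\to\pb^y$, and let $d\leq\delta$ be its degree. Choose an affine neighborhood $V$ of $\pi(z)$ such that the line bundle is trivial on $U=\pi^{-1}V$. We view $\sigma$ as a function on $U$. After multiplying $u$ by a unit at $z$, we may assume $u\in\ic_Z(U)$.

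Then $\theta=u^{\delta'}/\sigma$ is regular on the normalization of $U$, so it is integral over $\oc(V)$. The total ring of fractions of $\oc(U)$ has dimension $d$ over $k(V)$. Since $\oc(V)$ is normal, the characteristic polynomial of $\theta$ gives a relation
$$
\theta^d+a_1\theta^{d-1}+\cdots+a_d=0,\qquad a_i\in\oc(V).
$$
Multiplying by $\sigma^d$ we find $u^{d\delta'}\in\sigma\oc(U)$.
\end{proof}

\section{Effectivity of the Base Locus}\label{base locus}

\begin{proof}[Proof of Theorem \ref{nef model}]
Fix $x\notin\Null(L)$. Every positive dimensional subvariety $Y$ through $x$ satisfies $L^{\dim Y}\cdot Y>0$. Define integers by
$$
\delta_0=v,\qquad\delta_{j+1}=3\delta_j^3,\qquad R_0=1,\qquad R_{j+1}=R_j\delta_j\delta_{j+1},
$$
and put $M_j:=3\delta_j^2L-2\delta_jA$. With $b=\sqrt3\,v$ we have $\sqrt3\,\delta_j=b^{3^j}$ and $R_j\leq b^{2(3^j-1)}$. Hence
\begin{equation}\label{size}
3\delta_j^2R_j\leq b^{4\cdot3^j-2}\leq m_*\qquad(0\leq j\leq n-1).
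\end{equation}
The integers $R_j\delta_j$ at least double at each step, so
\begin{equation}\label{sum}
\sum_{i=1}^jR_i\delta_i\leq2R_j\delta_j-1.
\end{equation}

\medskip\noindent\emph{Step 1: a chain of subvarieties.}
We construct reduced subschemes $X=W_0\supset W_1\supset\cdots\supset W_n$. Each $W_j$ is empty or of pure dimension $n-j$, all its components contain $x$, and $\deg W_j\leq\delta_j$.

Suppose $W_j$ is given, with $j<n$. Lemma \ref{section} provides $\sigma_j\in H^0(W_j,M_j)$. Let $\cc_j\supset\ic_{W_j}$ be the ideal in $\oc_X$ of its zero scheme, with $\cc_j=\oc_X$ if $W_j$ is empty. Let $W_{j+1}$ be the union of those components of the zero set which contain $x$. By Lemma \ref{nullstellensatz}, the whole zero set has degree at most $\delta_{j+1}$. So (b) gives
$$
g_{j+1}\in H^0(X,\delta_{j+1}A),\qquad g_{j+1}(x)\neq0,
$$
vanishing on the remaining components. The same lemma shows that, in local trivializations,
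\begin{equation}\label{power}
(g_{j+1}u)^{\delta_j\delta_{j+1}}\in\cc_j\qquad\text{for every local section }u\text{ of }\ic_{W_{j+1}}.
\end{equation}
At the end $W_n\subset\{x\}$, and we put $\cc_n=\oc_X$.

\medskip\noindent\emph{Step 2: the ideal.}
Write $(g_i)$ for the ideal of the divisor of $g_i$, and set
$$
\bb:=\sum_{j=0}^n(g_1)^{R_1}\cdots(g_j)^{R_j}\,\cc_j^{R_j}.
$$
The term $j=n$ is trivial at $x$, hence so is $\bb$.

Let $\mu:X'\to X$ be a projective birational morphism which makes $\bb$, all the $\cc_j$, and all the $\ic_{W_j}$ with $j\geq1$ invertible. Denote the corresponding effective Cartier divisors by $B$, $C_j$ and $I_j$. We write $D\leq D'$ when $D'-D$ is an effective Cartier divisor. Thus $C_j\leq I_j$. Put
$$
G_i=\mu^*{\rm div}(g_i),\qquad F_j=\sum_{i=1}^jR_iG_i+R_jC_j.
$$
By the definition of $\bb$, the divisors $F_0-B,\ldots,F_n-B$ are effective and have no common point.

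Locally on $X'$, the ideal $\oc(-I_j)$ is generated by the pull-back of a single local section of $\ic_{W_j}$. So \eqref{power} gives $C_{j-1}\leq\delta_{j-1}\delta_j(G_j+I_j)$. Multiplying by $R_{j-1}$ and adding $\sum_{i<j}R_iG_i$, we obtain
\begin{equation}\label{compare}
F_{j-1}\leq F_j+R_j(I_j-C_j)\qquad(1\leq j\leq n).
\end{equation}

Although $\sigma_j$ is defined only on $W_j$, it computes the degree of $C_j$ on the curves which will matter.

\begin{claim}
Let $1\leq j\leq n-1$, and let $\Gamma\subset{\rm Supp}(I_j-C_j)$ be an integral curve. Then $C_j\cdot\Gamma=\mu^*M_j\cdot\Gamma$.
\end{claim}

Indeed, multiplication by $\sigma_j$ is a surjection $\oc_X(-M_j)\to\cc_j/\ic_{W_j}$. Pulling back gives surjections
$$
\mu^*\oc_X(-M_j)\longrightarrow\mu^*(\cc_j/\ic_{W_j})\longrightarrow\oc(-C_j)/\oc(-I_j)=\oc(-C_j)|_{I_j-C_j}.
$$
On $\Gamma$ the composite is a surjection of line bundles, hence an isomorphism. This proves the claim.

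\medskip\noindent\emph{Step 3: nefness.}
Let $\Gamma\subset X'$ be any integral curve. We show that
\begin{equation}\label{goal}
B\cdot\Gamma\leq\mu^*(m_*L-A)\cdot\Gamma.
\end{equation}
Let $j$ be the least index with $\Gamma\not\subset{\rm Supp}(F_j-B)$. Then $B\cdot\Gamma\leq F_j\cdot\Gamma$. If $j\geq1$, then $\Gamma\subset{\rm Supp}(F_{j-1}-B)$, and subtracting $B$ from both sides of \eqref{compare} shows that $\Gamma\subset{\rm Supp}(I_j-C_j)$.

If $j=n$, this means that $\mu(\Gamma)=\{x\}$. Since $\bb$ is trivial at $x$, both sides of \eqref{goal} are zero.

If $j<n$, then $C_j\cdot\Gamma=\mu^*M_j\cdot\Gamma$. For $j\geq1$ this is the claim. For $j=0$ it holds because $C_0$ is the divisor of $\mu^*\sigma_0$. Therefore
$$
F_j\cdot\Gamma=3\delta_j^2R_j\;\mu^*L\cdot\Gamma-\Big(2R_j\delta_j-\sum_{i=1}^jR_i\delta_i\Big)\mu^*A\cdot\Gamma.
$$
As $L$ and $A$ are nef, \eqref{goal} follows from \eqref{size} and \eqref{sum}.

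Thus $\mu^*(m_*L-A)-B$ is nef. It is the pull-back of $\nu^*(m_*L-A)-E$ under the surjective morphism $X'\to\widetilde X$, so the latter class is nef too.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $Y\not\subset\SB(mL-A)$ be a subvariety of dimension $y\geq1$. A multiple of $mL-A$ is effective on $Y$, so
$$
\big((mL)^y-A^y\big)\cdot Y=(mL-A)\cdot\sum_{i=0}^{y-1}(mL)^i\cdot A^{y-1-i}\cdot Y\geq0.
$$
Hence $L^y\cdot Y>0$. This proves $\Null(L)\subset\SB(mL-A)\subset\Bs(mL-A)$.

Conversely, fix a closed point $x\notin\Null(L)$ and a rational number $t>m_*$. We claim that
\begin{equation}\label{stable}
x\notin\SB(tL-A).
\end{equation}
Take $\bb,\nu,E$ from Theorem \ref{nef model}. Choose an integer $a$ such that $a\nu^*A-E$ is ample, and then an integer $l>a$ with $(l-a)t\geq lm_*$. The $\mathbb{Q}$-divisor $(l-a)\nu^*(tL-A)-(l+1)E$ equals
$$
l\big(\nu^*(m_*L-A)-E\big)+(a\nu^*A-E)+\big((l-a)t-lm_*\big)\nu^*L,
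$$
so it is ample. Its large divisible multiples are globally generated. Since $\nu_*\oc(-sE)=\bb^s$ for large $s$, their sections descend to sections of multiples of $tL-A$ on $X$. As $\bb$ is trivial at $x$, we get \eqref{stable}.

Now let $m\geq m_0(n,v)=3v^2m_*$. Taking $t=m$ proves the first equality of the theorem. For the second, suppose that $x$ is also smooth, and put $d=A^n$. Since $L^n\geq1$ we have $d+1\leq v$, so \eqref{stable} applies to $t=m/(d+1)$. Thus $x\notin\SB(mL-(d+1)A)$, and Lemma \ref{root} gives $x\notin\Bs(mL-A)$.
\end{proof}

\section{Effectivity on Complex Manifolds}\label{applications}

In this section $k=\cb$ and $X$ is smooth. In \cite{Den16} the twisting bundle is only assumed to be ample. That case reduces to the very ample one.

\begin{cor}\label{ample}
Let $L$ be nef and $A$ ample on a projective manifold $X$ of dimension $n$. Set
$$
P=K_X+\Big(\binom{n+1}{2}+2\Big)A,\qquad H=K_X+(n+2)P+A.
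$$
Then $\Bs(mL-A)=\Null(L)$ for all $m\geq m_0\big(n,(L+H)^n\big)$.
\end{cor}

\begin{proof}
By Angehrn and Siu \cite{AS95}, $K_X+lA$ is globally generated for $l>\binom{n+1}{2}$. So $P$ is ample and globally generated. For such a $P$ and any nef $N$, the bundle $K_X+(n+2)P+N$ is very ample \cite[Example 1.8.23]{Laz04}. Hence $H$ and $H-A$ are very ample, and the Main Theorem gives $\Bs(mL-A)\subset\Bs(mL-H)=\Null(L)$. The opposite inclusion follows from the first paragraph of the proof of the Main Theorem, which only uses that $A$ is ample.
\end{proof}

\begin{rem}
The canonical class cannot be removed from Corollary \ref{ample}. On a curve of genus $g$, take $L=A=\oc(z)$ with $z$ a general point. Then $\Null(L)$ is empty, but $z\in\Bs(mL-A)$ for $2\leq m\leq g+1$.
\end{rem}

\begin{rem}
The strata $\mathscr{Y}_J$ of the universal Grassmannian in \cite[Section 3]{Den16} are Grassmann bundles over projective spaces, hence smooth. Let $L$ and $h$ be the pull-backs of the Pl\"ucker bundle and of the hyperplane bundle, so that $A=L+h$ is very ample. With $N=\dim\mathscr{Y}_J$, the Main Theorem gives $\Bs(mL-h)=\Null(L)$ for $m\geq m_0\big(N,(2L+h)^N\big)$. This makes effective the equality which is replaced by an inclusion in \cite{Den16}. The constant obtained there for the inclusion is much smaller.
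\end{rem}

We end with cotangent bundles. Let $A$ be very ample on $X$. Let $\pi:\pb(\Omega_X)\to X$ be the bundle of rank one quotients, with tautological class $\xi$.

\begin{cor}\label{cotangent}
Assume that $\Omega_X$ is nef, and let
$$
m\geq m_0\big(2n-1,\,(2\xi+3\pi^*A)^{2n-1}\big).
$$
Then the common zero set in $\pb(\Omega_X)$ of $H^0(X,{\rm Sym}^m\Omega_X\otimes A^{-3})$ is exactly $\Null(\xi)$. In particular, $\Omega_X$ is ample if and only if this one linear system has no base point.
\end{cor}

\begin{proof}
The bundle $\Omega_X\otimes A^2$ is globally generated, being a quotient of $\Omega_{\pb^N}(2)|_X$. So $A'=\xi+3\pi^*A$ is very ample. Apply the Main Theorem to $(m+1)\xi-A'=m\xi-3\pi^*A$. The last assertion follows from the Nakai--Moishezon criterion.
\end{proof}

For a complete intersection in projective space, the intersection number in Corollary \ref{cotangent} depends only on the dimension and the multidegree. Thus a single explicit symmetric degree certifies ampleness for every member of the family whose cotangent bundle is ample, and not only for the general one.

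\end{document}
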